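\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gc}{\mathfrak{c}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gz}{\mathfrak{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ad}{ad}
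\DeclareMathOperator{\Tr}{Tr}

\title[Complex structures on semisimple groups and balanced metrics]{Balanced metrics for arbitrary invariant complex structures on real semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\J$ be any left-invariant complex structure, regular or not, on a real semisimple Lie group $\G_o$, and let $\Gamma$ be a cocompact lattice. We prove that $\Gamma\backslash\G_o$ carries a balanced metric if and only if $(\G_o,\J)$ has no equivariant holomorphic map onto a flag manifold of a compact factor or onto the symmetric space of a factor of Hermitian type. In particular, if there are no such factors, every invariant complex structure admits an invariant balanced metric. We also prove that a pluriclosed metric can exist only when $\J$ is regular, which completes the classification of the pluriclosed quotients.
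\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric with fundamental form $\omega$ on a complex manifold of dimension $n$ is balanced when $d\omega^{n-1}=0$ and pluriclosed when $\partial\bar\partial\omega=0$. Both conditions weaken the K\"ahler one, and both are obstructed on compact manifolds. For balanced metrics the obstruction was described by Michelsohn \cite{Mi} by means of positive currents. Fino and Vezzoni \cite{FV} conjectured that metrics of the two kinds never coexist on a compact non-K\"ahler manifold.

Real semisimple Lie groups give a large supply of non-K\"ahler manifolds on which to study these metrics. Such a group $\G_o$ has left-invariant complex structures as soon as its dimension is even \cite{Mo}, and it has cocompact lattices $\Gamma$ \cite{Bo}, so that one obtains compact complex manifolds $\M=\Gamma\backslash\G_o$. Compact semisimple groups are never balanced \cite{FGV}. On the other hand, Giusti and Podest\`a \cite{GP} proved that each non-compact simple group of inner type and even dimension has \emph{some} invariant complex structure with an invariant balanced metric, and that the resulting manifolds $\M$ are not pluriclosed.

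Their complex structures are regular in the sense of Snow \cite{Sn}, that is, also right-invariant under a Cartan subgroup. Kwong \cite{Kw1} has since determined, in terms of Vogan diagrams, which regular structures on a semisimple group are balanced and which are pluriclosed. In \cite{Kw2} he proved the Fino--Vezzoni conjecture for compact quotients of arbitrary Lie groups. Non-regular structures have been treated only in special cases. Fino, Grantcharov and Mainenti \cite{FGM} found balanced ones on $\SL(2m-1,\mathbb R)$ and showed that all invariant complex structures on $\SL(3,\mathbb R)$ are balanced. Kwong and Mainenti \cite{KM} showed the same for $\SL(2,\mathbb C)$. The last two results rest on complete lists of the complex structures, and no such list is available in general.

In this paper we settle the existence of balanced metrics for \emph{every} invariant complex structure on \emph{every} real semisimple group. There is an evident obstruction: if $\G_o$ maps holomorphically and equivariantly onto a homogeneous K\"ahler manifold of positive dimension, the K\"ahler form pulls back to an exact semipositive form on $\M$. Our main result, Theorem \ref{main}, says that there is no other obstruction. For instance, all invariant complex structures are balanced on a non-compact simple group which is not of Hermitian type, whether it is of inner type, of outer type or complex. For regular structures we recover the criterion of \cite{Kw1}. We then show that a non-regular structure is never pluriclosed. Non-regular structures do, however, give new balanced groups: $\mathrm{SU}(3)\times\SL(3,\mathbb C)$ has an invariant balanced structure, although none of its regular complex structures is balanced.

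The method of \cite{GP} and \cite{Kw1} is to average the metric over a torus and to solve a linear equation in the roots. Without regularity there need not be such a torus, so we study the obstruction instead. It is an adjoint orbit whose symplectic form is non-negative on the $(1,0)$-vectors. The stabilizer of a point of this orbit moves the space of $(1,0)$-vectors in a bounded holomorphic family. Liouville's theorem and the maximum principle then provide the invariance that we have not assumed.

Section 2 fixes the notation and turns the balanced condition into a statement about Hermitian forms. Section 3 contains the main theorem and its proof. Pluriclosed metrics are treated in Section 4. Section 5 gives the new balanced groups and an extension to homogeneous spaces.

\section{Preliminaries}

All Lie groups $\G_o$ are connected. We write $\gg_o$ for the Lie algebra, $\gg=\gg_o^c$ for its complexification, and a bar for the conjugation of $\gg$. Our proofs pass to centralizers, so we allow $\gg_o$ to be reductive unless we say otherwise. For the standard structure theory we refer to \cite{He}.

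\subsection{Invariant complex structures}
A left-invariant complex structure $\J$ on $\G_o$ is determined by its $i$-eigenspace, a subalgebra $\gq\subset\gg$ with $\gg=\gq\oplus\ov\gq$. It is \emph{regular} if $\gq$ is normalized by a Cartan subalgebra of $\gg_o$.

Suppose that $\dim\gg_o$ is even, and let $\gt$ be a maximally compact Cartan subalgebra with root system $R$. One can choose a positive system $R^+$ which the conjugation takes to $-R^+$, and a subspace $\gh_1$ with $\gt^c=\gh_1\oplus\ov{\gh_1}$. Then
\begin{equation}\label{standard}
\gq=\gh_1\oplus\bigoplus_{\alpha\in R^+}\gg_\alpha
\end{equation}
is a regular structure \cite{Mo,Sn}. As in \cite{GP}, we call it \emph{standard} when $\gt$ is compactly embedded, that is, when all roots are imaginary on $\gt$.

\begin{remark}
Non-regular structures are abundant. If a complex semisimple algebra $\gs$ is the vector space direct sum of two complex subalgebras $\gs_1,\gs_2$, then $\J=i$ on $\gs_1$, $\J=-i$ on $\gs_2$ is a complex structure on the realification $\gs_{\mathbb R}$. In $\mathfrak{sl}(m+1,\mathbb C)$ we may take for $\gs_1$ the stabilizer of a point of $\mathbb{CP}^m$, and for $\gs_2$ any $m$-dimensional subalgebra whose orbit through that point is open. If $\gs_2$ is its own normalizer, for example a Cartan subalgebra, then $\J$ is not regular.
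\end{remark}

\subsection{K\"ahler quotients}
A non-compact simple algebra with Cartan decomposition $\ga=\gk+\gp$ is of \emph{Hermitian type} if $\gp^c=\gp^+\oplus\ov{\gp^+}$ for some $\gk$-invariant subspace $\gp^+$. This subspace is then abelian, and it makes the symmetric space of $\ga$ Hermitian.

Let $\gq\subset\gg$ be a subalgebra with $\gq+\ov\gq=\gg$. For a simple ideal $\ga$ of $\gg_o$, let $\gq_\ga$ be the projection of $\gq$ to $\ga^c$. We say that $\ga$ gives a \emph{K\"ahler quotient} if one of the following holds:
\begin{itemize}
\item[(K1)] $\ga$ is compact and $\gq_\ga$ lies in a proper parabolic subalgebra of $\ga^c$;
\item[(K2)] $\ga$ is of Hermitian type and $\gq_\ga\subseteq\gk^c+\gp^+$, for some Cartan decomposition of $\ga$ and one of the two choices of $\gp^+$.
\end{itemize}
When $\gq$ is a complex structure, this means that an orbit map of $\G_o$ onto a flag manifold of $\ga$, respectively onto the Hermitian symmetric space of $\ga$, is holomorphic. In both cases the target has positive dimension and a $\G_o$-invariant K\"ahler metric.

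\subsection{Semipositive elements and the balanced condition}
Fix a non-degenerate invariant symmetric form $B$ on $\gg_o$ and extend it bilinearly to $\gg$. For $X,u,v\in\gg$ put
$$\Omega_X(u,v)=B(X,[u,v])=B([X,u],v),\qquad L_X(u,v)=i\,\Omega_X(u,\bar v).$$
For $X\in\gg_o$ the form $L_X$ is Hermitian. We call $X\in\gg_o$ \emph{semipositive} if $L_X\geq0$ on $\gq$, and \emph{null} if $L_X=0$ on $\gq$. The central component of $X$ plays no role, so we may always take $X\in[\gg_o,\gg_o]$. The next lemma is the invariant version of Michelsohn's criterion \cite{Mi}.

\begin{lemma}\label{crit}
An invariant Hermitian metric $h$ on $(\G_o,\J)$ is balanced if and only if $\Tr_h(L_X|_\gq)=0$ for all $X\in\gg_o$. Such a metric exists if and only if every semipositive element is null.
\end{lemma}

\begin{proof}
The invariant $1$-forms are the forms $\xi=B(X,\cdot)$, and $d\xi=-\Omega_X$. By unimodularity all invariant $(2n-1)$-forms are closed, so $\xi\wedge d\omega^{n-1}=d\xi\wedge\omega^{n-1}$. The right side is a fixed non-zero multiple of $\Tr_h(L_X|_\gq)\,\omega^n$, and the first claim follows.

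In a basis of $\gq$ the forms $L_X|_\gq$ make up a real vector space $\mathcal L$ of Hermitian matrices. We need a positive definite matrix $h^{-1}$ in $\mathcal L^\perp$, the orthogonal space for the trace form. If there is one, $\mathcal L$ contains no non-zero positive semidefinite matrix. If there is none, some hyperplane containing $\mathcal L^\perp$ misses the open convex cone of positive definite matrices. One of its normals is then a non-zero positive semidefinite element of $\mathcal L$.
\end{proof}

\section{Main result}

Recall that a Hermitian metric is strongly Gauduchon \cite{Po} if $\partial\omega^{n-1}$ is $\bar\partial$-exact.

\begin{theorem}\label{main}
Let $\G_o$ be a real semisimple Lie group, $\J$ any left-invariant complex structure on it, $\Gamma$ a cocompact lattice and $\M=\Gamma\backslash\G_o$. The following are equivalent:
\begin{itemize}
\item[(i)] $(\G_o,\J)$ admits a left-invariant balanced metric;
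\item[(ii)] $(\M,\J)$ admits a balanced metric;
\item[(iii)] $(\M,\J)$ admits a strongly Gauduchon metric;
\item[(iv)] no simple ideal of $\gg_o$ gives a K\"ahler quotient.
\end{itemize}
\end{theorem}

\begin{corollary}\label{all}
Let $\G_o$ be semisimple of even dimension. All invariant complex structures on $\G_o$ admit invariant balanced metrics if and only if no simple ideal of $\gg_o$ is compact or of Hermitian type.
\end{corollary}

By Lemma \ref{crit}, the task is to build a K\"ahler quotient out of a semipositive element which is not null. In \S\S3.1--3.4, $\gg_o$ is reductive and $\gq\subset\gg$ is any subalgebra with
$$\gq+\ov\gq=\gg .$$
The sum need not be direct.

\subsection{The centralizer of a semipositive element}
Let $X$ be semipositive. Denote by $\gc$ its centralizer in $\gg_o$, by $\gz$ the centre of $\gc$, and by $C$ the connected group generated by $\exp(\ad\gc)$. The forms $\Omega=\Omega_X$ and $L=L_X$ descend to non-degenerate $C$-invariant forms on
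$$V=\gg/\gc^c .$$
Let $W$ be the image of $\gq$ in $V$ and put $W_0=\{w\in W: L(w,w)=0\}$. Since $L\geq0$ on $W$, the set $W_0$ is a subspace and
\begin{equation}\label{W0}
L(W_0,W)=0,\qquad\text{that is,}\qquad \Omega(W_0,\ov W)=0 .
\end{equation}

\begin{lemma}\label{L1}
Let $X$ be semipositive.
\begin{itemize}
\item[(a)] We have $V=W\oplus\ov W$ and $\gc^c=(\gq\cap\gc^c)+(\ov\gq\cap\gc^c)$. Moreover $W$ is maximal among the subspaces of $V$ on which $L\geq0$.
\item[(b)] The orbit $\cO=C\cdot W$ is a connected immersed complex submanifold of the Grassmannian of $V$, and $W_0$ is $C$-invariant.
\item[(c)] If $Y\in\gz$, then $\ad(Y)W\subseteq W$. If in addition $\ad(Y)$ has only real eigenvalues, then $\ad(Y)W\subseteq W_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $L(\bar v,\bar v)=-L(v,v)$, the signature of $L$ is $(m,m)$, where $2m=\dim V$. So a subspace on which $L\geq0$ has dimension at most $m$. Since $W+\ov W=V$, we get $\dim W=m$ and the sum is direct. Hence, if $u\in\gq$, $v\in\ov\gq$ and $u+v\in\gc^c$, both $u$ and $v$ vanish in $V$.

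(b) The tangent space $T_W\cO$ is the image of $\gc$ under the natural complex linear map $\delta:\gc^c\to\mathrm{Hom}(W,V/W)$. For $Z\in\gq\cap\gc^c$ we have $\delta(Z)=0$, because $\gq$ is a subalgebra, and so $\delta(\bar Z)=\delta(Z+\bar Z)$. By (a), $\delta(\gc)=\delta(\gc^c)$ is a complex subspace. By homogeneity $\cO$ is a complex submanifold.

Fix an $L$-orthogonal splitting $V=V_+\oplus V_-$ with $\pm L$ positive definite on $V_\pm$, and use the corresponding Hermitian norms. Every $W'\in\cO$ has dimension $m$ and $L\geq0$ on it, so it is the graph of a linear map $\Phi(W'):V_+\to V_-$ of norm at most $1$. The function $\Phi$ is the restriction of an affine chart of the Grassmannian, hence holomorphic. If $v+\Phi(W)v\in W_0$, then $|\Phi(\cdot)v|$ attains its maximum $|v|$ at $W$, and $\Phi(\cdot)v$ is constant by the maximum principle. Therefore $W_0\subseteq gW$ for all $g\in C$. Since $L$ vanishes on $W_0$, this gives $W_0\subseteq gW_0$, and equality follows.

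(c) By (a) we can write $Y=Z+\bar Z$ with $Z\in\gq\cap\gc^c$. Then $[Z,\bar Z]=[Z,Y]=0$, and $\ad(Z)$ preserves $W$. Thus for all $\zeta\in\mathbb C$
$$\exp(\zeta\ad\bar Z)\,W=\exp\big(\ad(\zeta\bar Z+\bar\zeta Z)\big)\,W\in\cO .$$
Applying $\Phi$ to the left side we obtain a bounded entire function of $\zeta$, which is constant. So $\ad(\bar Z)$ preserves $W$, and so does $\ad(Y)$. The operator induced by $\ad(Y)$ on $W/W_0$ is skew-Hermitian for a positive definite form. If its eigenvalues are real, it is zero.
\end{proof}

\subsection{Nilpotent elements}
We need the following known fact (see \cite{GG} for a much more general statement).

\begin{lemma}\label{prime}
If $Y,Y'$ are non-zero elements of a complex simple Lie algebra $\gs$, then $\ad(Y)\ad(Y')\neq0$.
\end{lemma}

\begin{proof}
The pairs with $\ad(Y)\ad(Y')=0$ form a closed subvariety of $\mathbb P(\gs)\times\mathbb P(\gs)$, invariant under the adjoint group. If it were non-empty, it would contain a fixed point of a Borel subgroup. This point is $([E_\theta],[E_\theta])$, where $E_\theta$ is a highest root vector. But $\ad(E_\theta)^2E_{-\theta}\neq0$.
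\end{proof}

\begin{proposition}\label{nil}
A semipositive nilpotent element $X\in[\gg_o,\gg_o]$ is null.
\end{proposition}

\begin{proof}
We assume $X\neq0$ and argue in four steps.

\smallskip
\noindent\emph{Step 1: $X$ lies in a sum of two conjugate ideals.}
By the Jacobson--Morozov theorem there are $H,F\in\gg_o$ forming an $\mathfrak{sl}_2$-triple with $X$, so that $[H,X]=2X$ and $[X,F]=H$. Write $F=F'+\ov{F'}$ with $F'\in\gq$, and set
$$H'=[X,F'],\qquad X'=-\tfrac12[X,H'],\qquad X''=\ov{X'} .$$
Then $H=H'+\ov{H'}$ and $X=X'+X''$. By Lemma \ref{L1}(c) the class of $H'$ in $V$ lies in $W_0$.

Let $a\in\gc$. By Lemma \ref{L1}(b) the classes of $[a,H']$ and $[a,\ov{H'}]$ lie in $W$ and $\ov W$. Their sum is zero, because $[a,H]\in\gc$. Hence $[a,H']\in\gc^c$ and $[a,X']=-\frac12[X,[a,H']]=0$. This shows that $X',X''\in\gz^c$. The real and imaginary parts of $X'$ belong to $\gc\cap[X,\gg_o]$. This space lies in the sum of the positive eigenspaces of $\ad(H)$, so they are nilpotent. Lemma \ref{L1}(c) now gives $\ad(X'')W\subseteq W_0$.

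For $v\in\gq$ we have $B(X'',v)=-\frac12\Omega(\ov{H'},v)=0$ by the conjugate of \eqref{W0}. As $\gq$ is a subalgebra,
\begin{equation}\label{iso}
\Omega_{X''}(\gq,\gq)=0 .
\end{equation}
Let $u,v\in\gq$. Since $[X,u]\in\gq+\gc^c$, equations \eqref{iso} and \eqref{W0} give
$$B([X'',[X,u]],v)=\Omega_{X''}([X,u],v)=0,\qquad B([X'',[X,u]],\bar v)=\Omega([X'',u],\bar v)=0 .$$
So $[X,[X'',u]]=[X'',[X,u]]=0$. Thus $[X'',\gq]\subseteq\gc^c$, and $\ad(X')\ad(X'')$ vanishes on $\gq$. This operator is real, because $X'$ and $X''$ commute, so it vanishes on all of $\gg$.

Let $\gs$ be the sum of the simple ideals of $\gg$ in which $X'$ has a non-zero component. Then $X'\in\gs$ and $X''\in\ov\gs$, and $\gs\cap\ov\gs=0$ by Lemma \ref{prime}. Writing $\gs_X$ for the centralizer of $X'$ in $\gs$, we obtain an $\Omega$-orthogonal splitting
$$V=U\oplus\ov U,\qquad U=\gs/\gs_X .$$
The operators by which $\gc$ acts on $U$ are exactly those of the \emph{complex} Lie algebra $\gs_X$. For $u,t,u_1,t_1\in U$ we have
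\begin{equation}\label{LU}
L(u+\bar t,\,u_1+\bar t_1)=i\,\Omega(u,t_1)+\ov{i\,\Omega(u_1,t)} .
\end{equation}
In particular $L$ vanishes on $U$, and it suffices to prove that $W\subseteq U$.

\smallskip
\noindent\emph{Step 2: $W$ is described by a sesquilinear form.}
Let $T\subseteq U$ be the subspace such that $\ov T$ is the projection of $W$ to $\ov U$. We want to show that $T=0$. Let $T^\perp$ be its $\Omega$-orthogonal space in $U$. By \eqref{iso}, $T\subseteq T^\perp$. By \eqref{LU}, $L(T^\perp,T^\perp+W)=0$, so the maximality of $W$ gives $T^\perp\subseteq W$. Since $\dim(W\cap U)=\dim U-\dim T$, we get
$$T^\perp=W\cap U=W_0\cap U .$$
By Lemma \ref{L1}(b), $T^\perp$ and hence $T$ are $C$-invariant.

The space $W/T^\perp$ is the graph of a linear map $\ov T\to U/T^\perp\cong T^*$. We regard this map as a sesquilinear form on $T$:
$$A(t_1,t)=i\,\Omega(u,t_1),\qquad\text{where } u+\bar t\in W .$$
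By \eqref{LU} the Hermitian form $P=A+A^*$ satisfies $P(t,t)=L(u+\bar t,u+\bar t)\geq0$. Moreover $A$ is non-degenerate. Indeed, if $A(\cdot,t)=0$, then $u\in T^\perp\subseteq W$ and so $\bar t\in W$. As also $t\in T^\perp\subseteq W$, we find $t\in W\cap\ov W=0$.

\smallskip
\noindent\emph{Step 3: $\gs_X$ acts trivially on $T$.}
For $g\in C$, the subspace $gW$ corresponds in the same way to the form $A_g=A(g^{-1}\cdot,g^{-1}\cdot)$. Being a graph coordinate, $A_g$ is a holomorphic function of the point $gW\in\cO$. We claim that for $t\in T$
\begin{equation}\label{obs}
A_g(\cdot,t)=A(\cdot,t)\ \text{ for all } g\in C\quad\Longrightarrow\quad \gs_X\cdot t=0 .
\end{equation}
Differentiating the hypothesis gives $A(at_1,t)+A(t_1,at)=0$ for all $a\in\gs_X$ and $t_1\in T$. The first term is linear in $a$ and the second is antilinear, so both vanish. Then $at=0$ because $A$ is non-degenerate.

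Let $T_0$ be the kernel of $P$. If $t\in T_0$ and $u+\bar t\in W$, then $u+\bar t$ lies in $W_0$, hence in every $gW$. By \eqref{obs}, $C$ fixes $T_0$ pointwise. Next, the function
$$\det A_g/\det A=|\det(g|_T)|^{-2}$$
is holomorphic and real on $\cO$, so it equals $1$. It follows that all the forms $P_g=A_g+A_g^*$ have kernel $T_0$, and that they induce positive definite forms $Q$ on $T/T_0$ with constant determinant. The entries of $Q$ are pluriharmonic on $\cO$. Along any holomorphic disc in $\cO$ with coordinate $\zeta$ we therefore have
$$0=\partial_\zeta\partial_{\bar\zeta}\log\det Q=-\Tr\big(Q^{-1}(\partial_\zeta Q)\,Q^{-1}(\partial_\zeta Q)^*\big)=-\big\|Q^{-1/2}(\partial_\zeta Q)\,Q^{-1/2}\big\|^2 .$$
So $Q$, and with it $P_g$, is constant. Since $\partial_\zeta A_g=\partial_\zeta P_g$, the function $A_g$ is constant too, and \eqref{obs} gives $\gs_X\cdot T=0$.

\smallskip
\noindent\emph{Step 4: $T=0$.}
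Let $\gm\subseteq\gs$ be the preimage of $T^\perp$. By Step 3, $\gs_X$ acts trivially on $U/T^\perp\cong T^*$, so $[\gs_X,\gs]\subseteq\gm$. Let $\gq'$ be the set of elements of $\gq$ whose $\ov\gs$-component lies in $\ov{\gs_X}$. It is an ideal of $\gq$, because $\ov{\gs_X}$ acts trivially on $\ov T$. Let $\pi:\gg\to\gs$ be the projection. From $W\cap U=T^\perp$ and from the non-degeneracy of $A$ we get, respectively,
$$\gm=\pi(\gq')+\gs_X,\qquad \gs=\pi(\gq)+\gs_X .$$
Consequently $[\gs,\gm]\subseteq\pi([\gq,\gq'])+[\gs_X,\gs]\subseteq\gm$. So $\gm$ is an ideal of $\gs$ containing $X'$, and $\gm=\gs$ by the definition of $\gs$. Hence $T^\perp=U$ and $T=0$.
\end{proof}

\begin{lemma}\label{L2}
Let $X\in[\gg_o,\gg_o]$ be semipositive, with Jordan decomposition $X=X_s+X_n$. Then $L_X=L_{X_s}$ on $\gq$.
\end{lemma}

\begin{proof}
The centralizer $\gl$ of $X_s$ in $\gg_o$ is reductive, $B$ is non-degenerate on it, and $X_n\in[\gl,\gl]$. We have $V=V_0\oplus V_1$, where $\ad(X)$ is nilpotent on $V_0=\gl^c/\gc^c$ and invertible on $V_1$. By Lemma \ref{L1}(c), $W=(W\cap V_0)\oplus(W\cap V_1)$. Together with Lemma \ref{L1}(a) this gives $\gl^c=(\gq\cap\gl^c)+(\ov\gq\cap\gl^c)$.

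Since $X_n\in\gz$, the form $L_{X_n}$ descends to $V$. On $\gl^c$ it agrees with $L_X$. Proposition \ref{nil}, applied to $\gl$, $\gq\cap\gl^c$ and $X_n$, shows that it vanishes on $W\cap V_0$. Every element of $W\cap V_1$ has the form $\ad(X)u$ with $u\in W$. For $v\in W$, Lemma \ref{L1}(c) and \eqref{W0} give
$$L_{X_n}(\ad(X)u,v)=L(\ad(X_n)u,v)=0 .$$
So $L_{X_n}$ vanishes on $W$.
\end{proof}

\subsection{Semisimple elements}
Let $X$ now be semipositive and semisimple. Then $\gc^c$ is a Levi subalgebra and
$$\gg=\gc^c\oplus\bigoplus_{\lambda\in\Lambda}\gg_\lambda ,$$
where $\Lambda$ is the set of non-zero weights of $\gz$. By a theorem of Kostant \cite{Ko}, each $\gg_\lambda$ is an irreducible $\gc^c$-module. We identify $V$ with the sum of the spaces $\gg_\lambda$. Then $\ov{\gg_\lambda}=\gg_{\bar\lambda}$, and $L$ pairs $\gg_\lambda$ non-degenerately with $\gg_{-\bar\lambda}$ and trivially with the other weight spaces. We call $\lambda$ imaginary if $\bar\lambda=-\lambda$.

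Put $W_\lambda=W\cap\gg_\lambda$. Lemma \ref{L1} gives
\begin{equation}\label{split}
W=\bigoplus_{\lambda\in\Lambda} W_\lambda,\qquad \gg_\lambda=W_\lambda\oplus\ov{W_{\bar\lambda}} .
\end{equation}
We also have
\begin{equation}\label{bracket}
[W_\lambda,W_\mu]\subseteq W_{\lambda+\mu}\qquad\text{if }\lambda+\mu\neq0 .
\end{equation}
To see this, lift $u\in W_\lambda$ and $v\in W_\mu$ to elements $u+a$ and $v+b$ of $\gq$, with $a,b\in\gc^c$. The class of their bracket is $[u,v]+[a,v]+[u,b]\in W$, and its component of weight $\lambda+\mu$ is $[u,v]$.

\begin{lemma}\label{L3}
Any semipositive element can be replaced, without changing $L_X|_\gq$, by a semisimple element $X$ for which $L$ is positive definite on $W$. For such an $X$ all weights in $\Lambda$ are imaginary.
\end{lemma}

\begin{proof}
By Lemma \ref{L2} we may assume that $X$ is semisimple. Set
$$\Lambda'=\{\lambda\in\Lambda:\ \gg_\lambda\oplus\gg_{-\lambda}\subseteq W\},\qquad \Lambda''=\{\lambda\in\Lambda:\ W_\lambda=W_{-\lambda}=0\}.$$
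These sets are disjoint and stable under $\lambda\mapsto-\lambda$, and by \eqref{split} the conjugation exchanges them. So they contain no imaginary weight.

Let $\lambda$ be non-imaginary. Then $L$ vanishes on $\gg_\lambda$, so $W_\lambda=W_0\cap\gg_\lambda$. By Lemma \ref{L1}(b) this is a submodule, hence equal to $0$ or $\gg_\lambda$. If $W_\lambda=\gg_\lambda$, then $W_{-\bar\lambda}=0$ by \eqref{W0} and $W_{-\lambda}=\gg_{-\lambda}$ by \eqref{split}, so $\lambda\in\Lambda'$. If $W_\lambda=0$, the same argument applies to $\bar\lambda$, and $\lambda\in\Lambda''$. Thus $\Lambda'\cup\Lambda''$ is exactly the set of non-imaginary weights. For imaginary $\lambda$ the form $L$ is non-degenerate on $\gg_\lambda$, so the submodule $W_0\cap\gg_\lambda$ is zero. We conclude that
$$W_0=\bigoplus_{\lambda\in\Lambda'}\gg_\lambda .$$
In particular, if $W_0=0$, all weights are imaginary.

Call $(\lambda,\mu,\nu)\in\Lambda^3$ a triangle if $B([\gg_\lambda,\gg_\mu],\gg_\nu)\neq0$. In that case $\lambda+\mu+\nu=0$, and $[\gg_\lambda,\gg_\mu]=\gg_{-\nu}$ by irreducibility. Triangles are preserved by permutations and by conjugation. They are also preserved by a change of sign, as one sees from an automorphism of $\gg$ equal to $-1$ on a Cartan subalgebra of $\gc^c$. By \eqref{bracket}, if two members of a triangle lie in $\Lambda'$, so does the third. By conjugation the same holds for $\Lambda''$.

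We claim that if one member $\lambda$ lies in $\Lambda'$, then all three do. As $\lambda$ is non-imaginary, so is another member, say $\nu$. It suffices to exclude $\nu\in\Lambda''$. In that case \eqref{bracket} gives $[\gg_{\pm\lambda},W_{\pm\mu}]\subseteq W_{\mp\nu}=0$. The centralizer of $\gg_{\pm\lambda}$ in $\gg_{\pm\mu}$ is a proper submodule, hence zero. So $\mu\in\Lambda''$, and then $\lambda\in\Lambda''$, a contradiction.

By the claim, $W_0$ commutes with $\gg_\mu$ for every $\mu\in\Lambda\setminus\Lambda'$, and
$$\gs=W_0+\sum_{\lambda\in\Lambda'}[\gg_\lambda,\gg_{-\lambda}]$$
is an ideal of $[\gg,\gg]$. It commutes with $\ov\gs$, so $\gs\cap\ov\gs=0$. Write $X=X_1+X_2$, with $X_1$ in $\gs\oplus\ov\gs$ and $X_2$ in the complementary ideal. Both summands are real and semisimple. The image of $\gs\oplus\ov\gs$ in $V$ is $W_0\oplus\ov{W_0}$, and the projection of $W$ to it is $W_0$. Hence $X_1$ is null. The spaces $V$ and $W$ attached to $X_2$ are the sums of the $\gg_\lambda$ and of the $W_\lambda$ over the imaginary weights. On the latter sum $L_{X_2}=L$ is positive definite, so we may replace $X$ by $X_2$.
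\end{proof}

\subsection{Construction of the K\"ahler quotient}
From now on $B$ is chosen to be the Killing form on $[\gg_o,\gg_o]$.

\begin{proposition}\label{key}
Suppose that some semipositive element is not null. Then there is a non-central semisimple semipositive element $X$ with the following properties.
\begin{itemize}
\item[(a)] $W$ is $C$-invariant and $L$ is positive definite on $W$.
\item[(b)] Every simple ideal $\ga\not\subseteq\gc$ of $\gg_o$ gives a K\"ahler quotient. If $\ga$ is non-compact, then {\rm(K2)} holds for a Cartan decomposition with $\gc\cap\ga\subseteq\gk$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a semipositive $X$ for which $L_X|_\gq$ has maximal rank, and normalize it by Lemma \ref{L3}. Then $X$ is not central, and the kernel of $L_X|_\gq$ is $\gq\cap\gc^c$.

(a) Write $V=W\oplus W^-$, where $W^-$ is the $L$-orthogonal complement of $W$. We use the inner products $L$ on $W$ and $-L$ on $W^-$. For $a\in\gc^c$ let $a_{jk}$ be the blocks of $\ad(a)$ in this splitting, so that $a_{11}:W\to W$, $a_{21}:W\to W^-$ and $a_{12}:W^-\to W$. The identity $L(\ad(a)u,v)=-L(u,\ad(\bar a)v)$ gives
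$$(\bar a)_{11}=-a_{11}^*,\qquad (\bar a)_{21}=a_{12}^* .$$
So the linear form $a\mapsto-i\Tr a_{11}$ is real on $\gc$, and it equals $B(Y,\cdot)$ on $\gc^c$ for some $Y\in\gc$. For $Z\in\gq\cap\gc^c$ we have $Z_{21}=0$, and therefore
$$L_Y(Z,Z)=\Tr\,[Z,\bar Z]_{11}=\Tr(Z_{12}Z_{12}^*).$$

Let $\gq_0=\{Z\in\gq\cap\gc^c: Z_{12}=0\}$. An element $Z\in\gq_0$ acts block diagonally, so $B(Y,[Z,\gc^c])=0$, which means that $[Y,Z]=0$. Thus $L_X$ and $L_Y$ both descend to $\gq/\gq_0$. There $L_X\geq0$, and $L_Y$ is positive definite on the kernel of $L_X$. For small $\varepsilon>0$ the form $L_{X+\varepsilon Y}$ is then positive definite on $\gq/\gq_0$. The maximality of the rank forces $\gq_0=\gq\cap\gc^c$. So both $Z$ and $\bar Z$ preserve $W$ for every $Z\in\gq\cap\gc^c$, and $W$ is $C$-invariant by Lemma \ref{L1}(a).

(b) By (a), $\gq+\gc^c=\gc^c\oplus W$ is a subalgebra, and each $\gg_\lambda$ lies in $W$ or in $\ov W$. In particular
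$$\gq_\ga\subseteq(\gc\cap\ga)^c\oplus(W\cap\ga^c).$$
The algebra $\gc\cap\ga$ acts faithfully on its complement $[X,\ga]$, since the kernel of this action is a proper ideal of $\ga$. By (a) it preserves an inner product there. So it is a compact Lie algebra, and it preserves an inner product on all of $\ga$. Hence $\gc\cap\ga\subseteq\gk$ for some Cartan decomposition $\ga=\gk+\gp$.

A Cartan subalgebra of $\gc\cap\ga$ is a Cartan subalgebra of $\ga$, and it contains the component $X_\ga$ of $X$. For a root $\alpha$ with root vector $E_\alpha$ we have
$$L(E_\alpha,E_\alpha)=i\alpha(X_\ga)\,B(E_\alpha,\ov{E_\alpha}).$$
The last factor is negative for compact roots and positive for non-compact ones. Since $L$ is positive on $W$ and negative on $\ov W$, the space $W\cap\ga^c$ is spanned by the compact root vectors with $i\alpha(X_\ga)<0$ and the non-compact root vectors with $i\alpha(X_\ga)>0$.

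If $\ga$ is compact, $\gq_\ga$ therefore lies in the proper parabolic subalgebra defined by $i\alpha(X_\ga)\leq0$, and (K1) holds. Otherwise put $\gp^+=W\cap\gp^c$, so that $\gp^c=\gp^+\oplus\ov{\gp^+}$. Suppose that the sum $\gamma$ of two roots of $\gp^+$ is a root. Then $\gamma$ is compact, $i\gamma(X_\ga)>0$, and $E_\gamma\in W$ because $\gc^c\oplus W$ is a subalgebra. This contradicts the description of $W\cap\ga^c$. So $\gp^+$ is abelian, and
$$B([\gk^c,\gp^+],\gp^+)=B(\gk^c,[\gp^+,\gp^+])=0 .$$
As $\gp^+$ is a maximal $B$-isotropic subspace of $\gp^c$, it is $\gk$-invariant. Thus $\ga$ is of Hermitian type and $\gq_\ga\subseteq\gk^c+\gp^+$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear, and (iv)$\Rightarrow$(i) follows from Proposition \ref{key} and Lemma \ref{crit}.

To prove (iii)$\Rightarrow$(iv), suppose that there is a K\"ahler quotient. Its invariant K\"ahler form pulls back to a non-zero closed invariant $(1,1)$-form $\beta\geq0$ on $\G_o$. Since $H^2(\gg_o)=0$, the form $\beta$ is exact on $\M$. If a metric on $\M$ satisfies $\partial\omega^{n-1}=\bar\partial\gamma$ with $\gamma$ of type $(n,n-2)$, then $\omega^{n-1}-\gamma-\bar\gamma$ is closed. Hence
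$$0=\int_\M\beta\wedge(\omega^{n-1}-\gamma-\bar\gamma)=\int_\M\beta\wedge\omega^{n-1}\neq0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
If there are no such ideals, condition (iv) holds for every $\J$. Conversely, in \eqref{standard} the positive system can be chosen separately in each simple ideal. A compact ideal satisfies (K1) for any choice. An ideal of Hermitian type satisfies (K2) when $R^+$ contains the roots of $\gp^+$.
\end{proof}

\section{Pluriclosed metrics}

For regular $\J$ the following classification is due to Kwong \cite{Kw1}, who expresses (P2) through Vogan diagrams. The compact case is treated in \cite{LM}. What is new here is that (P1) holds without any assumption on $\J$. We include a short proof of the whole statement.

\begin{theorem}\label{skt}
Let $\G_o$, $\J$ and $\M$ be as in Theorem \ref{main}, and let $B_1,\dots,B_s$ be the Killing forms of the simple ideals of $\gg_o$. Then $(\M,\J)$ admits a pluriclosed metric if and only if
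\begin{itemize}
\item[(P1)] $\J$ is standard, for some compactly embedded Cartan subalgebra $\gt$ and positive system $R^+$;
\item[(P2)] no sum of two non-compact roots in $R^+$ is a root;
\item[(P3)] $\J|_\gt$ is orthogonal for $b=-\sum_j\kappa_jB_j$, for some $\kappa_1,\dots,\kappa_s>0$.
\end{itemize}
In particular, there is no pluriclosed metric if $\J$ is not regular, or if some simple ideal is neither compact nor of Hermitian type.
\end{theorem}

The proof of the next lemma is the volume maximization argument of \cite{Kw2}.

\begin{lemma}\label{L4}
If a non-abelian reductive algebra with a complex structure has a pluriclosed metric $h$, then some semipositive element is not null.
\end{lemma}

\begin{proof}
Assume the contrary. The positive semidefinite forms in the affine space $h+\{L_X|_\gq: X\in\gg_o\}$ then form a closed convex set containing no half-line, hence a compact set. The determinant attains its maximum on this set at a positive definite form $h_*$, and $\Tr_{h_*}(L_X|_\gq)=0$ for all $X$. By Lemma \ref{crit}, $h_*$ is balanced. It is also pluriclosed, because its fundamental form differs from that of $h$ by the $(1,1)$-part of an exact form. A metric with both properties is K\"ahler \cite{AI}.

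But every closed $2$-form on $\gg_o$ is degenerate. Indeed, it pairs the centre trivially with $[\gg_o,\gg_o]$, and on $[\gg_o,\gg_o]$ it equals some $\Omega_Y$. So its kernel contains the centralizer of $Y$ in $[\gg_o,\gg_o]$, which is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{skt}]
By symmetrization (\cite{Be}; see also \cite[Prop.~2.2]{Kw1}), $\M$ has a pluriclosed metric if and only if $\G_o$ has an invariant one.

Suppose that there is such a metric $h$. We prove (P1) and (P2) for all reductive $\gg_o$, by induction on the dimension. The abelian case is trivial. Otherwise, Lemma \ref{L4} allows us to take $X$ as in Proposition \ref{key}. Its centralizer $\gc$ is a proper reductive subalgebra, which is $\J$-invariant by Lemma \ref{L1}(a), and $h|_\gc$ is pluriclosed. By induction $\gc$ has a $\J$-invariant Cartan subalgebra $\gt$ for which (P1) and (P2) hold in $\gc$. This is also a Cartan subalgebra of $\gg_o$. The remaining roots are imaginary on $\gt$, because $\gt$ preserves $W$ and the definite form $L|_W$.

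Put $\gh_1=\gq\cap\gt^c$. A real linear combination of roots which vanishes on $\gh_1$ also vanishes on $\ov{\gh_1}$, hence is zero. So the roots have distinct non-zero restrictions to $\gh_1$. Since $[\gh_1,\gq]\subseteq\gq$, the subalgebra $\gq$ is the sum of $\gh_1$ and of root spaces. Its roots form a closed set containing exactly one of each pair $\pm\alpha$, that is, a positive system. This is (P1).

Condition (P2) can be checked in each simple ideal $\ga$. If $\ga\subseteq\gc$, it holds by induction. If $\ga\not\subseteq\gc$ is non-compact, Proposition \ref{key}(b) places its positive non-compact root spaces in the abelian algebra $\gp^+$. This completes the induction.

We return to semisimple $\gg_o$ and prove (P3). By (P1) we may average $h$ over the compact torus $\exp(\ad\gt)$. Let $\omega=h(\cdot,\J\cdot)$. The pluriclosed condition says that $\tau=d\omega(\J\cdot,\J\cdot,\J\cdot)$ is closed. The space $H^3(\gg_o)$ consists of the classes of the forms $b([\cdot,\cdot],\cdot)$, with $b$ symmetric and invariant \cite{Kz}. By (P1) all simple ideals are absolutely simple, so
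$$\tau=b([\cdot,\cdot],\cdot)+d\gamma,\qquad b=-\sum_j\kappa_jB_j,\quad\kappa_j\in\mathbb R,$$
where the $2$-form $\gamma$ may be taken $\ad(\gt)$-invariant. Any $\ad(\gt)$-invariant $2$-form $\phi$ satisfies $d\phi(x,y,Y)=-\phi([x,y],Y)$ for $Y\in\gt$. We evaluate on $(E_\alpha,E_{-\alpha},Y)$ and put $H_\alpha=[E_\alpha,E_{-\alpha}]$, obtaining
$$h(H_\alpha,Y)=b(H_\alpha,Y)-\gamma(H_\alpha,Y).$$
The vectors $H_\alpha$ span $\gt^c$, so taking symmetric parts gives $h=b$ on $\gt$. Hence all $\kappa_j$ are positive and (P3) holds.

Conversely, assume (P1)--(P3). Then $\gq$ is $b$-isotropic, so $b$ is a possibly indefinite Hermitian metric. Its form $\tau$ is $b([\cdot,\cdot],\cdot)$, which is closed. Let $\gg_o=\gk+\gp$ be the Cartan decomposition with $\gt\subseteq\gk$. By (P2) the space $\gp^+=\gq\cap\gp^c$ is abelian, hence $\gk$-invariant, as at the end of the proof of Proposition \ref{key}. So every non-compact simple ideal is of Hermitian type, and $\G_o$ maps holomorphically onto its Hermitian symmetric space. On that space $-2b|_\gp$ is an invariant K\"ahler metric. Adding its pull-back to $b$ we obtain the positive definite pluriclosed metric $b|_\gk-b|_\gp$.
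\end{proof}

\section{Further consequences}

By \cite[\S1.1]{Kw1}, an even-dimensional semisimple group has a balanced \emph{regular} structure exactly when none of its simple factors is compact or has Lie algebra $\mathfrak{sl}(2,\mathbb R)$. Without regularity, no simple factor is an obstruction by itself.

\begin{proposition}\label{prod}
Let $\ga$ be any real semisimple algebra of even dimension and let $\gs=\ga^c$. Then $\gg_o=\ga\oplus\gs_{\mathbb R}$ has a complex structure with a balanced metric.
\end{proposition}

\begin{proof}
We have $\gg=\gs\oplus\gs\oplus\gs$ with conjugation $(x,y,z)\mapsto(\bar x,\bar z,\bar y)$, where the bar on $\gs$ is taken with respect to $\ga$. Let $\gq_1\subset\gs$ be a complex structure on $\ga$, and consider the subalgebra
$$\gq=\{(x,x,z):\ x\in\gs,\ z\in\gq_1\}.$$
It has half the dimension of $\gg$. An element of $\gq\cap\ov\gq$ has the form $(x,x,x)$ with $x\in\gq_1\cap\ov{\gq_1}=0$. So $\gq$ is a complex structure. It projects onto $\ga^c$, and the simple ideals of $\gs_{\mathbb R}$ are neither compact nor of Hermitian type. Hence there is no K\"ahler quotient, and Theorem \ref{main} applies.
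\end{proof}

For $\ga=\mathfrak{su}(3)$ this is the example mentioned in the introduction. Theorem \ref{main} decides the question for each given $\J$, but we do not determine the full list of groups with compact or $\mathfrak{sl}(2,\mathbb R)$ factors on which some $\J$ is balanced.

Since Proposition \ref{key} does not require $\gq\cap\ov\gq=0$, it also applies to homogeneous spaces.

\begin{proposition}
Let $\G_o$ be semisimple, with no simple factor that is compact or of Hermitian type, and let $\mathrm S$ be a compact subgroup. Then every invariant complex structure on $\G_o/\mathrm S$ admits an invariant balanced metric.
\end{proposition}

\begin{proof}
The complex structure is given by an $\mathrm S$-invariant subalgebra $\gq$ such that $\gq+\ov\gq=\gg$ and $\gq\cap\ov\gq$ is the complexified Lie algebra of $\mathrm S$. By Proposition \ref{key} every semipositive element is null. Let $X$ range over the elements for which $\xi=B(X,\cdot)$ defines an invariant $1$-form on $\G_o/\mathrm S$. The forms $L_X$ descend to $\mathrm S$-invariant forms on $\gq/(\gq\cap\ov\gq)$. The separation argument of Lemma \ref{crit} gives a positive definite $h^{-1}$ orthogonal to all of them, and averaging $h^{-1}$ over $\mathrm S$ makes it invariant. Invariant $(2n-1)$-forms are closed, since $\G_o$ is unimodular and $\mathrm S$ is compact. So $\xi\wedge d\omega^{n-1}=0$ for every invariant $\xi$. Taking $\xi=*\,d\omega^{n-1}$ gives $d\omega^{n-1}=0$.
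\end{proof}

\begin{remark}
The invariant balanced metrics of Theorem \ref{main} have vanishing Chern scalar curvature, as was shown in \cite{GP} for standard structures. Indeed, the Chern--Ricci form is closed and invariant, so it equals some $\Omega_X$, and its trace is zero by Lemma \ref{crit}.
\end{remark}

\end{document}
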